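\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}[section]

\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Ef}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Oriented triples and non-universal automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Kubi\'s and Shelah: the automorphism group of a homogeneous structure in a finite relational signature may contain all finite groups without being universal. Our example is a set in which some triples carry a cyclic orientation. Every countable group acts on it freely, while the infinite symmetric group has no faithful action. Both facts hold because the only way to reverse a triple is to fix one of its points and swap the other two.

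We also prove their two companion theorems on torsion-free automorphism groups, by writing down suitable structures explicitly.
\end{abstract}

\tableofcontents

\section{Introduction}

A structure is \emph{homogeneous} when each isomorphism between its finitely generated substructures is the restriction of an automorphism. Such a structure has many symmetries, and one may expect its automorphism group to contain the symmetry groups of all its parts. This note offers a quick way of seeing that the expectation is wrong.

Let $U$ be a countable homogeneous structure, that is, a \emph{\fra\ limit}~\cite{Fraisse}. The group $\aut(U)$ is called \emph{universal} if it contains an isomorphic copy of $\aut(M)$ for every substructure $M$ of $U$, finite or not. Up to isomorphism, these $M$ are the unions of countable chains in the age of $U$. Universality holds whenever there is a Kat\v etov functor~\cite{KM}, and Jaligot~\cite{Jaligot} asked whether it holds in general. Kowalski noticed that it fails for the algebraic closure of a finite field, see~\cite{Muller}. The first relational counterexamples are due to Kubi\'s and Shelah~\cite{KS}. Further ones, including the semigeneric tournament, were found by Kwiatkowska, Sullivan and Winkel~\cite{KSW}.

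We reprove the three main results of~\cite{KS}. The first is stated there for finite groups, and we get countable groups at no extra cost.

\begin{thm}\label{One}
Some \fra\ class in a finite relational signature has a limit $\U$ such that every countable group embeds into $\aut(\U)$, and yet $\aut(\U)$ is not universal.
\end{thm}

\begin{thm}\label{Two}
Some \fra\ class in a finite relational signature has a limit $\V$ such that $\aut(\V)$ is torsion-free, although each finite symmetric group is the automorphism group of a finite substructure of $\V$.
\end{thm}

\begin{thm}\label{Three}
Some \fra\ class of finite models, in the signature with two binary relations and one unary function, has a limit $\W$ such that $\aut(\W)$ is torsion-free, although the automorphism groups of the members of the class are precisely the finite abelian groups.
\end{thm}

Our main concern is Theorem~\ref{One}. The only earlier proof known to us is the one in~\cite{KS}, which uses families of linear orders. It forms, for each finite group $G$, an auxiliary class of models with a $G$-action, proves amalgamation for this class in three cases, and then identifies the reduct of its limit by means of an embedding lemma. A further argument shows that certain point stabilizers are torsion-free. We replace linear orders by orientations of triples, which obey no transitivity law. A $G$-invariant copy of the limit can then be written down at once, with no auxiliary class, no equivariant amalgamation and no chain of extensions. Moreover, the obstruction to universality can be read off the axioms. For Theorems~\ref{Two} and~\ref{Three} we use explicit variants of the examples in~\cite{KS}. The general theory of diversifications and mixed sums developed there is neither used nor reproved.

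Several ingredients are borrowed. Sets with all triples oriented are Cherlin's \emph{$3$-hypertournaments}, see~\cite{CHKN}. The generic one has a universal automorphism group~\cite{KSW}, so it matters that we leave some triples without orientation. The counting argument in Lemma~\ref{NoSym} comes from~\cite{KS}, and involutions serve as obstructions also in~\cite{KSW,SW}. Defining an invariant structure one orbit at a time is a standard device~\cite{Cameron,KS,SW}, and our placement of witnesses imitates Rado's construction of the universal graph~\cite{Rado}.

\section{Preliminaries}

We need only the basic facts of \fra\ theory~\cite[Section~7.1]{Hodges}. The empty model is allowed. The \emph{age} of a structure is the class of finitely generated structures embeddable into it. In a finite signature, the age of a countable homogeneous structure is a \fra\ class, and the structure is its limit.

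In the other direction, let $\Ef$ be a nonempty class of finite models in a finite relational signature, closed under isomorphisms and substructures, and having the amalgamation property. Then $\Ef$ is a \fra\ class. Its limit is, up to isomorphism, the only countable model $X$ whose finite substructures lie in $\Ef$ and which has the \emph{extension property}:
\begin{enumerate}
\item[(E)] If $A\subseteq X$ is finite and $B=A\cup\{w\}\in\Ef$ is a one-point extension of $A$, then the identity of $A$ extends to an embedding of $B$ into $X$.
\end{enumerate}

We write $S_\infty$ for the group of all permutations of $\omega=\{0,1,\dots\}$. A group action is \emph{free} if no element other than the unit has a fixed point. A \emph{tournament} is a set with exactly one arrow, $a\to b$ or $b\to a$, between any two distinct points.

A \emph{triple} is a three-element set. A triple $\{a,b,c\}$ has two \emph{orientations}, $[a,b,c]$ and $[a,c,b]$, where
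$$[a,b,c]=\{\seq{a,b,c},\seq{b,c,a},\seq{c,a,b}\}.$$
The three transpositions of a triple exchange its orientations, and the other three permutations preserve them.

\section{Marked hypertournaments}

A \emph{marked hypertournament} is a set with a unary predicate $P$, whose elements are called \emph{marked}, and a ternary relation $R$, subject to one axiom:
\begin{enumerate}
\item[(H)] $R$ is a union of orientations, exactly one for each triple containing a marked point, and none for the other triples.
\end{enumerate}
The class $\Ha$ of finite marked hypertournaments is closed under substructures. To amalgamate two of its members over their intersection, take their union and orient arbitrarily the new triples that contain a marked point. So $\Ha$ is a \fra\ class. Let $\U$ be its limit.

\begin{lm}\label{NoSym}
The group $S_\infty$ does not embed into $\aut(\U)$.
\end{lm}

\begin{proof}
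The permutations of $\omega$ preserving each pair $\{2n,2n+1\}$ form an uncountable group of exponent $2$. Suppose $\aut(\U)$ contains such a group, and let $p\in\U$ be marked. The orbit of $p$ is countable, so some element $h$ of order $2$ fixes $p$. Take $x$ with $h(x)\ne x$. Then $h$ acts as a transposition on the oriented triple $\{p,x,h(x)\}$, a contradiction.
\end{proof}

\begin{lm}\label{Free}
Every countable group $G$ acts freely on $\U$ by automorphisms.
\end{lm}

\begin{proof}
The group $G$ acts freely on $X=G\times\omega$ by $g\seq{h,n}=\seq{gh,n}$. Call $n$ the \emph{level} of $\seq{h,n}$, and mark the points of even level. There are countably many tournaments $T$ on finite subsets of $X$. Assign to them pairwise distinct even numbers $n_T$, with $n_T$ greater than the levels of all points of $T$. Call $\seq{1,n_T}$ and $\seq{1,n_T+1}$ the \emph{witnesses} of $T$. One of them is marked and the other is not.

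For each $T$, each witness $z$ of $T$, each arrow $a\to b$ of $T$ and each $g\in G$, choose the orientation
$$[gz,ga,gb].$$
No triple is oriented twice: its highest point $gz$ determines $g$, $z$ and $T$, and then its other two points determine the arrow.

The remaining triples form a union of $G$-orbits. Orient one triple in each orbit and move this orientation around by $G$. This is consistent, because a transposition of a triple has a fixed point, so no element of $G$ induces one. Finally, erase the orientations of all triples without marked points. Now $X$ is a marked hypertournament on which $G$ acts freely by automorphisms.

It remains to check (E), for then $X$ is isomorphic to $\U$. Given $A$ and $B=A\cup\{w\}$, use (H) to choose a tournament $T$ on $A$ with $a\to b$ whenever $R(w,a,b)$ holds in $B$. Let $z$ be the witness of $T$ that is marked if and only if $w$ is. Then $z\notin A$. If a triple of $B$ has the orientation $[w,a,b]$, then $a\to b$, so $X$ has the orientation $[z,a,b]$. If $\{w,a,b\}$ has no orientation, then it has no marked point, and the same holds for $\{z,a,b\}$. Thus $w\mapsto z$ extends the identity of $A$ to an embedding.
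\end{proof}

The unmarked points of $\U$ form an infinite substructure in which both relations are empty. Its automorphism group is $S_\infty$, so $\aut(\U)$ is not universal, by Lemma~\ref{NoSym}. Together with Lemma~\ref{Free}, this proves Theorem~\ref{One}.

\section{The rationals with a palette}

The example given in~\cite{KS} for Theorem~\ref{Two} joins $\Q$ to a pure set by a generic bipartite graph. We join them by a coloring instead. Both examples rest on the fact that an automorphism of a linear order is trivial if it has finite order, since $x<h(x)$ implies $x<h(x)<h^2(x)<\cdots$, and similarly for $h(x)<x$.

Fix a coloring $\chi\colon\Q\to\omega$ in which every color is dense. For instance, let $\chi(q)$ be the exponent of $2$ in the reduced denominator of $q$. Let $\V$ be the disjoint union of $\Q$ and the \emph{palette} $\omega$, and extend $\chi$ by the identity on the palette. The structure $\V$ has two binary relations:
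\begin{enumerate}[itemsep=0pt]
\item[(P1)] $\le$ is the usual order of $\Q$, and it involves no point of the palette.
\item[(P2)] $x\sim y$ if and only if $\chi(x)=\chi(y)$.
\end{enumerate}

\begin{lm}
The structure $\V$ is homogeneous and $\aut(\V)$ is torsion-free.
\end{lm}

\begin{proof}
Let $f$ be an isomorphism between finite substructures. It respects the two parts of $\V$, because $\Q=\{x\colon x\le x\}$. By (P2), the rule $\chi(x)\mapsto\chi(f(x))$ defines a finite injection, which extends to a permutation $\pi$ of $\omega$. As every color is dense, the classical back-and-forth argument of Cantor and Skolem extends $f\restriction\Q$ to an order automorphism $g$ of $\Q$ with $\chi\circ g=\pi\circ\chi$: at each step, pick a point of the required color in the required interval. Then $g\cup\pi$ is an automorphism of $\V$ extending $f$.

An automorphism of finite order fixes every rational, so it preserves every $\sim$-class. Each class contains just one point of the palette, so these points are fixed too.
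\end{proof}

Every permutation of a finite subset of the palette is an automorphism of that substructure. Hence the age of $\V$ is as required in Theorem~\ref{Two}.

\section{The clock tower}

The last example is made of finite cycles, like the rotating machines of~\cite{KS}, from which we also take the comparison of cycles of lengths $n$ and $kn$. Here the cycles are linked by congruences, and not generically. Let
$$\W=\{\seq{q,n,i}\colon q\in\Q,\ n\ge1,\ i\in\Z_n\},$$
with the following function and relations:
\begin{enumerate}[itemsep=0pt]
\item[(C1)] $s\seq{q,n,i}=\seq{q,n,i+1}$.
\item[(C2)] $\seq{q,n,i}<\seq{r,m,j}$ if and only if $q<r$.
\item[(C3)] $\seq{q,n,i}\sim\seq{r,m,j}$ if and only if $q=r$ and $i\equiv j\pmod{\gcd(n,m)}$.
\end{enumerate}
The points with a given $q$ form a \emph{floor}, and those with given $q$ and $n$ form a \emph{clock}. Each floor imitates Kowalski's example, with $s$ in the role of the Frobenius map. The substructures of $\W$ are the unions of clocks, so the finitely generated ones are finite.

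Let $f$ be an isomorphism between substructures of $\W$. By (C2), it induces a strictly increasing partial map $\varphi$ on the set $\Q$ of floors. By (C1), it sends each clock to a clock of the same size, and
\begin{equation}\label{Form}
f\seq{q,n,i}=\seq{\varphi(q),n,i+a_{q,n}}
\end{equation}
for some integers $a_{q,n}$, one for each clock in its domain. Since $\seq{q,n,0}\sim\seq{q,m,0}$, these integers satisfy
\begin{equation}\label{Cong}
a_{q,n}\equiv a_{q,m}\pmod{\gcd(n,m)}.
\end{equation}

\begin{lm}
The structure $\W$ is homogeneous and $\aut(\W)$ is torsion-free.
\end{lm}

\begin{proof}
Suppose $f$ has a finite domain. The Chinese remainder theorem says that finitely many congruences $x\equiv b_n\pmod n$ have a common solution whenever $b_n\equiv b_m\pmod{\gcd(n,m)}$ for all the moduli $n,m$ involved. So by~\eqref{Cong}, for each $q\in\Q$ there is an integer $a_q$ with $a_q\equiv a_{q,n}\pmod n$ whenever $a_{q,n}$ is defined. Extend $\varphi$ to an order automorphism of $\Q$. Then $\seq{q,n,i}\mapsto\seq{\varphi(q),n,i+a_q}$ is an automorphism of $\W$ extending $f$.

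Now suppose $f\in\aut(\W)$ has finite order $k$. Then $\varphi$ is the identity. For all $q$ and $n$, the clock of size $kn$ gives $kn\mid ka_{q,kn}$, that is, $n\mid a_{q,kn}$. By~\eqref{Cong} we get $n\mid a_{q,n}$, so $f$ is the identity.
\end{proof}

If $f$ is an automorphism of a finite substructure $A$, then again $\varphi$ is the identity. By~\eqref{Form}, $\aut(A)$ embeds into a finite product of finite cyclic groups, so it is abelian. If $A$ consists of clocks of sizes $n_1,\dots,n_\ell$ on different floors, then they can be rotated independently, and $\aut(A)\cong\Z_{n_1}\times\dots\times\Z_{n_\ell}$. Every finite abelian group has this form. Hence the age of $\W$ is as required in Theorem~\ref{Three}.

\end{document}
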